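# The Poincaré inequality under nonnegative Ollivier curvature, and a weighted counterexample to volume doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bounded-degree graph of nonnegative Ollivier–Ricci curvature satisfies scale-invariant $L^1$ and $L^2$ Poincaré inequalities on balls, with constant and dilation polynomial in the degree. This answers a question recorded as open by Bai, Cheng and Hua. The proof adapts the modified heat equation of Münch and Pajot–Russ, and it covers all uniformly elliptic reversible chains. It does not use volume doubling. We show that doubling is false in that generality, even when all vertex and edge weights are bounded above and below.

## 1. Introduction

Let $P$ be an irreducible Markov kernel on a finite or countable set $V$ with $|V|\ge2$, reversible for a measure $m$. Write $x\sim y$ if $x\ne y$ and $P(x,y)>0$. Let $d$ be the graph distance, $d_x=d(x,\cdot)$, and $B(x,r)$ the closed ball. We call $P$ an **$\alpha$-chain**, for $\alpha>0$, if
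$$P(x,x)\ge\tfrac12,\qquad P(x,y)\ge\alpha\ \text{ for }x\sim y,\qquad \operatorname{Lip}(Pf)\le \operatorname{Lip}(f)\ \text{ for all }f.$$
The last condition is nonnegative Ollivier curvature [O]. The main example is lazy simple random walk on a graph of maximum degree $D$ and nonnegative Ollivier (equivalently, Lin–Lu–Yau) curvature. There $m=\deg$ and $\alpha=1/(2D)$.

For $\Omega\subset V$ put
$$\mathcal E_p(f;\Omega)=\sum_{\{x,y\}\subset\Omega}m(x)P(x,y)\,|f(x)-f(y)|^p .$$
The letters $c,C$ denote positive universal constants.

### Previous results

Under the Bakry–Émery condition $CD(0,n)$, Münch [M1] proved volume doubling for finite graphs, and Pajot and Russ [PR] did so for infinite weighted graphs. Both use the modified heat equation $\partial_tu=\Delta u+\Gamma u$. Guo, Huang and Huang [GHH] extended the method to prove doubling and the Poincaré inequality for bounded-degree graphs satisfying $CD(0,\infty)$.

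For nonnegative Ollivier curvature, the best results we know are the following.

* Münch [M2] proved heat semigroup gradient bounds and global eigenvalue estimates. An isoperimetric inequality involving the entire boundary of a set is given in [BHM].
* Polynomial growth was proved by Bai, Cheng and Hua [BCH1] for unweighted graphs, and by Ding, Liu and Zhou [DLZ] for uniformly elliptic chains. Earlier progress is in [S, BHM, Z]. Both papers also report a proof announced by Brena, Hutchcroft and Münch, which according to [BCH1] uses a nonlinear semigroup.
* On finite graphs, [BHM] bounds the average of $\mathbb E_x d(x,X_n)^2$ by $C_D\,n(\log n)^{3/2}$. It conjectures the pointwise bound $C_D\,n$.

The paper [BCH2] lists three properties as open: the Poincaré inequality, volume doubling, and the Cheng–Yau gradient estimate.

### New results

Our main theorem settles the first of these.

**Theorem 1.** For every $\alpha$-chain, every ball $B=B(o,r)$ with $r\ge1$, every $p\in[1,2]$ and every $f:V\to\mathbb R$,
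$$\sum_{x\in B}|f(x)-f_B|^p\,m(x)\le (C\alpha^{-3/2}r)^p\;\mathcal E_p\big(f;B(o,C\alpha^{-5/2}r)\big),$$
where $f_B$ is the $m$-average of $f$ on $B$.

One ingredient also removes the logarithm from the averaged bound of [BHM].

**Theorem 2.** Let $X,X'$ be independent copies of an $\alpha$-chain, started at the same vertex. Then
$$\Big\|\max_{k\le n}d(X_k,X'_k)\Big\|_{L^4}\le C\sqrt{n/\alpha}.$$
If $V$ is finite and $\pi=m/m(V)$, then $\mathbb E_\pi\, d(X_0,X_n)^2\le Cn/\alpha$.

**Corollary 3.** For an $\alpha$-chain the following are equivalent:

1. the measure $m$ is doubling;
2. $\sup_{x\in V,\,n\ge1}\mathbb E_x d(x,X_n)^2/n<\infty$;
3. the parabolic Harnack inequality holds, or equivalently two-sided Gaussian heat kernel bounds hold.

Moreover, for every finite $\alpha$-chain and all $r,\varepsilon>0$, we have $m(B(x,2r))\le C_{\alpha,\varepsilon}\,m(B(x,r))$ for all $x$ outside a set of $\pi$-measure at most $\varepsilon$.

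The other two properties fail for weighted graphs.

**Theorem 4.** For some $\alpha>0$ there is an $\alpha$-chain on an infinite graph of maximum degree $8$, with $m$ taking only the values $\frac12$ and $1$, and a vertex $o$, such that:

1. $|B(o,2r)|\ge r^{c}\,|B(o,r)|$ for infinitely many integers $r$;
2. $\mathbb E_o\,d(o,X_n)\ge c\sqrt{n\log n}$ for infinitely many $n$;
3. the elliptic Harnack inequality fails, and hence so does the Cheng–Yau estimate.

This chain is not a simple random walk, and **we do not settle doubling for unweighted graphs**. Theorem 4 shows that a proof of that conjecture must use more than two-sided bounds on the weights.

### Method

The idea of [M1, PR] is to solve a nonlinear heat equation whose gradient obeys a maximum principle, and to trap its solution between two linear heat flows. Section 2 does this for Ollivier curvature and obtains a Harnack inequality.

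The obstacle to Theorem 1 is that the walk may leave a ball of radius $r$ long before time $r^2$. Theorem 2 shows that it then travels as a narrow packet. The Harnack inequality shows that the packet has volume at least a constant times that of the original ball. We can therefore compare values of a function at the place where the packet arrives.

## 2. A modified heat equation

In this section we also assume that
$$2P-I\ \text{ is a Markov kernel that does not increase Lipschitz constants.}\tag{L}$$
Replacing $P$ by $(I+P)/2$ ensures (L), and only halves $\alpha$ and $\mathcal E_p$.

Put $|\nabla v|(x)=\max_{y\sim x}|v(y)-v(x)|$. Given $f:V\to[0,1]$ and $0<\lambda\le\frac14$, define
$$v_0=f,\qquad v_{n+1}=Pv_n+\lambda(1-v_n)|\nabla v_n|.$$
The quantity $|\nabla v|$ takes the same value at both ends of a steepest edge. The factor $1-v$ then forces the Lipschitz constant to decrease.

**Proposition 2.1.** We have $0\le v_n\le1$ and
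$$\operatorname{Lip}(v_n)\le\frac1{1+\lambda n},\qquad P^nf\le v_n\le e^{\lambda^2n/\alpha}\sqrt{P^n(f^2)}.$$
Consequently, for all $x,y\in V$,
$$P^nf(x)\le e^{\lambda^2n/\alpha}\sqrt{P^n(f^2)(y)}+\frac{d(x,y)}{1+\lambda n}.\tag{2.1}$$

*Proof.* Let $v:V\to[0,1]$ satisfy $\operatorname{Lip}(v)\le \ell\le1$. The function $\mathcal Nv=v+2\lambda(1-v)|\nabla v|$ takes values in $[0,1]$. For $x\sim y$ put $s=v(y)-v(x)$. Since $|\nabla v|(y)\le\ell$ and $|\nabla v|(x)\ge s$,
$$\begin{aligned}\mathcal Nv(y)-\mathcal Nv(x)&\le s+2\lambda\big[(1-v(x))(\ell-s)-s\ell\big]\\&\le \ell-2\lambda\ell^2-(\ell-s)(1-2\lambda-2\lambda\ell)\\&\le\ell-2\lambda\ell^2.\end{aligned}$$
Now $v_{n+1}=\frac12(2P-I)v_n+\frac12\mathcal Nv_n$. So the range $[0,1]$ is preserved, and a Lipschitz bound $\ell$ improves to $\ell-\lambda\ell^2\le\ell/(1+\lambda\ell)$. Induction gives the gradient bound.

The inequality $v_n\ge P^nf$ is clear. For the upper bound, note that
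$$P(v^2)(x)-(Pv(x))^2=\sum_{\{a,b\}}P(x,a)P(x,b)(v(a)-v(b))^2\ge\tfrac\alpha2|\nabla v|(x)^2.$$
By Cauchy–Schwarz, $(Pv+\lambda|\nabla v|)^2\le(1+2\lambda^2/\alpha)P(v^2)$. Thus $v_{n+1}^2\le e^{2\lambda^2/\alpha}P(v_n^2)$, which we iterate. Finally, $P^nf(x)\le v_n(y)+\operatorname{Lip}(v_n)\,d(x,y)$ gives (2.1). ∎

Inequality (2.1) is a Harnack inequality of Wang's type [W] with an additive error. Related estimates are obtained by controlled couplings in [Z, BCH2].

## 3. Independent walks stay close

Without the obstacle $\chi$, the next lemma is the known total variation estimate [M2, S, MS]. We follow its proof.

**Lemma 3.1.** Let $g_0,\chi:V\to[0,1]$ and $g_{n+1}=\min(Pg_n,\chi)$. Then
$$\operatorname{Lip}(g_n)\le \frac2{\sqrt{\alpha(n+1)}}+\operatorname{Lip}(\chi).$$
In particular, $\operatorname{Lip}(P^ng_0)\le2/\sqrt{\alpha(n+1)}$.

*Proof.* Let $d(x,y)=k\ge1$, and choose $y'\sim y$ with $d(x,y')=k-1$. By Kantorovich duality, some coupling of $P(x,\cdot)$ and $P(y,\cdot)$ has mean distance at most $k$. Among these couplings, choose $\Pi$ maximizing $\Pi(x,y')$.

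Laziness gives $\Pi(x,y)+\Pi(x,y')\ge\alpha$. Suppose $\Pi(x,y')<\alpha$. Then $\Pi(x,y)>0$, and $\Pi(z,y')>0$ for some $z\ne x$. Moving a little mass from $(x,y),(z,y')$ to $(x,y'),(z,y)$ preserves the marginals and does not increase the mean distance. This contradicts maximality, so $\Pi(x,y')\ge\alpha$.

Let $\omega$ be concave and nondecreasing on $\{0,1,\dots\}$. Comparing $\omega$ with the line through its values at $k$ and $k+1$ gives
$$\mathbb E_\Pi\,\omega(d)\le\omega(k)+\tfrac\alpha2\big(\omega(k+1)-2\omega(k)+\omega(k-1)\big).\tag{3.1}$$

Let $S_n$ be the walk on $\mathbb Z$, started at $0$, with steps $\pm1$ of probability $\alpha/2$ each and step $0$ otherwise. Put
$$\omega_n(k)=\mathbb E\operatorname{sgn}(k+S_n)+k\operatorname{Lip}(\chi).$$
The law of $S_n$ is symmetric and unimodal. Hence $\omega_n(0)=0$, and $\omega_n$ is concave and nondecreasing for $k\ge0$. For $\omega=\omega_n$, the right side of (3.1) equals $\omega_{n+1}(k)$. Taking the minimum with $\chi$ preserves this modulus of continuity. By induction, $|g_n(x)-g_n(y)|\le\omega_n(d(x,y))$.

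For $n\ge1$, Fourier inversion gives
$$\omega_n(1)-\operatorname{Lip}(\chi)=\mathbb P(S_n\in\{0,1\})\le\frac1\pi\int_{\mathbb R}e^{-2\alpha n\theta^2/\pi^2}d\theta\le\frac2{\sqrt{\alpha(n+1)}}.$$
The case $n=0$ is trivial. ∎

Define $\Psi_n(x,y)=\sum_{a,b}P^n(x,a)P^n(y,b)\,d(a,b)$. By the curvature assumption, it is $1$-Lipschitz in each variable.

**Lemma 3.2.** $\Psi_n(x,x)\le8\sqrt{n/\alpha}$.

*Proof.* Put
$$\operatorname{Cov}(F,G)(y)=P(FG)(y)-PF(y)PG(y)=\sum_{a\sim y}P(y,a)\big(F(a)-F(y)\big)\big(G(a)-PG(y)\big).$$
For every vertex $z$ we have $\mathbf 1_z\,d_z=0$. Telescoping $P^{n-k}(P^k\mathbf 1_z\cdot P^kd_z)$ therefore gives
$$P^n\mathbf 1_z\cdot P^nd_z=-\sum_{k=0}^{n-1}P^{n-1-k}\operatorname{Cov}(P^k\mathbf 1_z,P^kd_z).$$
Evaluated at $x$ and summed over $z$, the left side is $\Psi_n(x,x)$.

The function $G=P^kd_z$ is $1$-Lipschitz, so $|G(a)-PG(y)|\le2$ for $a\sim y$. Lemma 3.1 gives $\sum_z|P^k(a,z)-P^k(y,z)|\le4/\sqrt{\alpha(k+1)}$. Since $\sum_{a\sim y}P(y,a)\le\frac12$, we obtain
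$$\Psi_n(x,x)\le\sum_{k=0}^{n-1}\frac4{\sqrt{\alpha(k+1)}}\le8\sqrt{n/\alpha}.\qquad∎$$

**Proof of Theorem 2.** Put $Z_k=d(X_k,X'_k)$. For fixed $k$ and $j$, the process $\Psi_{j-i}(X_{k+i},X'_{k+i})$, $0\le i\le j$, is a martingale with increments bounded by $4$. It ends at $Z_{k+j}$. By Lemma 3.2, its initial value is at most $Z_k+8\sqrt{j/\alpha}$. Azuma's inequality yields
$$\|(Z_{k+j}-Z_k)_+\|_4\le C\sqrt{j/\alpha}.$$
Since $Z_0=0$, binary expansion of $k$ gives
$$\max_{k\le2^l}Z_k\le\sum_{i=0}^l\ \max_{0\le q<2^{l-i}}\big(Z_{(q+1)2^i}-Z_{q2^i}\big)_+.$$
The $L^4$ norm of the right side is at most $C\alpha^{-1/2}\sum_{i\le l}2^{(l-i)/4}2^{i/2}\le C\sqrt{2^l/\alpha}$. This proves the first claim.

If the common starting point has law $\pi$, reversibility shows that $(X_n,X_n')$ has the law of $(X_0,X_{2n})$. This gives the second claim at even times. One further step changes the distance by at most $1$. ∎

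## 4. Proof of the Poincaré inequality

We may assume (L), and that $r$ is an integer. Inner products are taken in $\ell^2(m)$. We use the Carne–Varopoulos bound [Ca] for finite sets:
$$\langle\mathbf 1_A,P^n\mathbf 1_E\rangle\le2\sqrt{m(A)m(E)}\;e^{-d(A,E)^2/(2n)}.\tag{4.1}$$
To recall its proof, write $P^n=\mathbb E\,T_{|Y_n|}(P)$, where $Y$ is simple random walk on $\mathbb Z$ and the $T_k$ are Chebyshev polynomials. Each $T_k(P)$ has norm at most $1$, and the terms with $k<d(A,E)$ contribute nothing.

### Step 1: choice of scales

Put $D_n=P^nd_o(o)$. Since $P^nd_o$ is $1$-Lipschitz,
$$|P^nd_o(x)-D_n|\le d(o,x).\tag{4.2}$$
Integrating against $P^k(o,\cdot)$ gives $D_{n+k}\le D_n+D_k$. Also $|D_{n+1}-D_n|\le1$. Define
$$K=100/\sqrt\alpha,\qquad J=\lceil(576/\alpha)^2\rceil,$$
$$T=\min\{n\ge1:\ D_n\ge Kr\ \text{ or }\ n=r^2\},\qquad N=JT.$$
Then $D_k\le Kr+1$ for $k\le T$, and hence $D_k\le2JKr$ for $k\le N$.

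Start $X$ and $X'$ at $x\in B(o,2Kr)$. Average the inequality $d_o(X_k)\le d_o(X_k')+\max_{j\le N}d(X_j,X_j')$ over $X'$. By (4.2) and Theorem 2,
$$\mathbb E_x\max_{k\le N}d_o(X_k)\le2(J+1)Kr+C\sqrt{N/\alpha}.$$
So there is an integer $R$ with $\max(2Kr,\sqrt N)\le R\le C\alpha^{-5/2}r$ such that
$$\mathbb P_x\big(X\text{ leaves }B(o,R)\text{ by time }N\big)\le\tfrac1{16}\qquad\text{for all }x\in B(o,2Kr).\tag{4.3}$$
From now on write
$$\mathcal E(u)=\mathcal E_p(u;B(o,2R)),\qquad \sigma=6\sqrt{N/\alpha}\le C\alpha^{-3/2}\sqrt T.$$

### Step 2: a localized smoothing estimate

*For nonempty $A\subset B(o,2Kr)$, $u:V\to[0,1]$ and $n\le N$,*
$$\big|(P^nu-u)_A\big|\le\frac1{16}+\sigma\Big(\frac{\mathcal E(u)}{m(A)}\Big)^{1/p}.\tag{4.4}$$

Put $\chi=\min\{1,(2-d_o/R)_+\}$, $g_0=\mathbf 1_A$ and $g_{k+1}=\min(Pg_k,\chi)$. Let $\rho_k=Pg_k-g_{k+1}\ge0$. Telescoping gives
$$\langle\mathbf 1_A,P^nu-u\rangle=\sum_{k<n}\langle\rho_k,P^{n-1-k}u-u\rangle-\sum_{k<n}\langle(I-P)g_k,u\rangle.\tag{4.5}$$

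The first sum is bounded in absolute value by $\sum_{k<n}\langle\rho_k,1\rangle=m(A)-\langle g_n,1\rangle$. We have $g_{k+1}\ge\mathbf 1_{B(o,R)}Pg_k$. Reversibility and (4.3) therefore give $\langle g_n,1\rangle\ge\frac{15}{16}m(A)$.

For the second sum we need two bounds on $g_k$. Laziness gives $P^2\le P$ as operators, so
$$\|g_{k+1}\|_2^2\le\langle g_k,Pg_k\rangle=\|g_k\|_2^2-\mathcal E_2(g_k;V).$$
Thus $\sum_k\mathcal E_2(g_k;V)\le m(A)$. Also, Lemma 3.1 and $R\ge\sqrt N$ give $\operatorname{Lip}(g_k)\le\ell_k:=3/\sqrt{\alpha(k+1)}$ for $k<N$.

Now
$$\langle(I-P)g_k,u\rangle=\sum_{\{x,y\}}m(x)P(x,y)\big(g_k(x)-g_k(y)\big)\big(u(x)-u(y)\big),$$
and only edges inside $B(o,2R)$ contribute. Bound $|g_k(x)-g_k(y)|$ by $|g_k(x)-g_k(y)|^{2-2/p}\ell_k^{2/p-1}$, which is read as $\ell_k$ when $p=1$. Hölder's inequality over edges and times then bounds the second sum in (4.5) by
$$m(A)^{1-1/p}\Big(\mathcal E(u)\sum_{k<N}\ell_k^{2-p}\Big)^{1/p}\le\sigma\, m(A)^{1-1/p}\,\mathcal E(u)^{1/p}.$$
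This proves (4.4).

### Step 3: comparing nearby sets

*Let $E_0,E_1\subset B(o,2Kr)$ have measure at least $M>0$, and suppose $\operatorname{diam}(E_0\cup E_1)\le72\sqrt{T/\alpha}$. If $u\le a$ on $E_0$ and $u\ge b$ on $E_1$, then*
$$b-a\le4\sigma\big(\mathcal E(u)/M\big)^{1/p}.\tag{4.6}$$

Assume $b>a$, and let $\tilde u$ be $(u-a)/(b-a)$ truncated to $[0,1]$. By Lemma 3.1, the oscillation of $P^N\tilde u$ on $E_0\cup E_1$ is at most $144/(\alpha\sqrt J)\le\frac14$. Applying (4.4) to $\tilde u$ on both sets gives
$$1\le\frac14+\frac18+\frac{2\sigma}{b-a}\big(\mathcal E(u)/M\big)^{1/p},$$
and (4.6) follows.

### Step 4: a fast walk reaches large sets

*Suppose $T<r^2$. Let $z,z'\in B$ satisfy $d(z,z')\le\sqrt T$. Then there is a set $G\subset B(o,2Kr)$ of diameter at most $72\sqrt{T/\alpha}$ such that:*

* *$P^T(z,G)\ge\frac34$ and $P^T(z',G)\ge\frac34$;*
* *every $E\subset G$ with $P^T(z,E)\ge\frac14$ or $P^T(z',E)\ge\frac14$ has $m(E)\ge2^{-14}m(B)$.*

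By Lemma 3.2, some vertex $w$ satisfies $P^Td_w(z)\le8\sqrt{T/\alpha}$. Then $P^Td_w(z')\le9\sqrt{T/\alpha}$. Take $G=B(w,36\sqrt{T/\alpha})$. The first property is Markov's inequality.

Since $T<r^2$, we have $Kr\le D_T\le Kr+1$. Also $|d(o,w)-P^Td_o(z)|\le P^Td_w(z)$. Together with (4.2), this gives
$$|d(o,a)-Kr|\le44\sqrt{T/\alpha}+r+1\le46r/\sqrt\alpha\qquad(a\in G).$$
Hence $G\subset B(o,2Kr)$ and $d(B,G)\ge50r/\sqrt\alpha$.

Because $T\ge D_T\ge100r$, we may apply (2.1) with $\lambda=16r/T$ and $f=\mathbf 1_E$. Between two points of $B$, its error term is at most $\frac18$. Thus
$$P^T\mathbf 1_E(y)\ge\tfrac1{64}\,e^{-512r^2/(\alpha T)}\qquad\text{for all }y\in B.$$
Summing over $B$ and using (4.1), we obtain
$$\tfrac1{64}\,m(B)\,e^{-512r^2/(\alpha T)}\le2\sqrt{m(B)m(E)}\;e^{-1250r^2/(\alpha T)}.$$
Therefore $m(E)\ge2^{-14}m(B)$.

### Step 5: a capacity bound

*Let $u:V\to[0,1]$ and $A_i=B\cap\{u=i\}$ for $i=0,1$. Then*
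$$M:=\min\{m(A_0),m(A_1)\}\le(C\alpha^{-3/2}r)^p\,\mathcal E(u).\tag{4.7}$$

Assume $M>0$, and put $\eta=\sigma(\mathcal E(u)/M)^{1/p}$. It suffices to prove $\eta\ge c\sqrt T/r$. If $T=r^2$, Step 3 applied to $A_0,A_1$ gives $\eta\ge\frac14$. We may therefore assume $T<r^2$ and $\eta\le\frac1{16}$.

Let $\mu(z)$ be a median of $u$ under $P^T(z,\cdot)$. By (4.4), there are $x\in A_0$ and $y\in A_1$ with $P^Tu(x)\le\frac18$ and $P^Tu(y)\ge\frac78$. Hence $\mu(x)\le\frac14$ and $\mu(y)\ge\frac34$.

For $z,z'$ and $G$ as in Step 4, put
$$E_0=G\cap\{u\le\mu(z)\},\qquad E_1=G\cap\{u\ge\mu(z')\}.$$
Then $P^T(z,E_0)\ge\frac14$ and $P^T(z',E_1)\ge\frac14$. So both sets have measure at least $2^{-14}M$, and Step 3 gives $\mu(z')-\mu(z)\le2^{16}\eta$.

Join $x$ to $y$ by two geodesics meeting at $o$. This path lies in $B$, and it splits into at most $5r/\sqrt T$ pieces of length at most $\sqrt T$. Summing over the pieces gives $\frac12\le5\cdot2^{16}\,\eta\, r/\sqrt T$. This proves (4.7).

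### Step 6: truncation

We finish with Maz'ya's truncation argument. Let $a$ be an $m$-median of $f$ on $B$, and let $h$ be $(f-a)_+$ or $(f-a)_-$. For $j\in\mathbb Z$ put $u_j=\min\{1,(2^{-j}h-1)_+\}$. This function vanishes on at least half of the measure of $B$, and equals $1$ exactly where $h\ge2^{j+1}$. By (4.7),
$$\sum_Bh^pm\le\sum_j2^{(j+2)p}\,m\big(B\cap\{h\ge2^{j+1}\}\big)\le(C\alpha^{-3/2}r)^p\sum_j2^{jp}\,\mathcal E(u_j).$$
Since $\sum_j2^j|u_j(x)-u_j(y)|=|h(x)-h(y)|$, the last sum is at most $\mathcal E(h)\le\mathcal E(f)$. Add the estimates for the two choices of $h$. Replacing $a$ by $f_B$ costs a factor of at most $2^p$. Theorem 1 follows. ∎

## 5. Proof of Corollary 3

Under doubling, the dilation in a Poincaré inequality can be reduced to $2$ by the standard covering argument [J, Ba]. Delmotte's theorem [De] states that, for lazy uniformly elliptic reversible chains, doubling together with this $L^2$ Poincaré inequality is equivalent to each of the two properties in (3). So Theorem 1 gives (1)⇔(3). Summing the Gaussian upper bound over dyadic annuli then gives (2).

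For the remaining claims, pass to $(I+P)/2$. This preserves (2), so we may assume (L). Suppose that $P^nd_x(x)\le r/2$ and $n\ge32r$. Then $f=\mathbf 1_{B(x,r)}$ satisfies $P^nf(x)\ge\frac12$. With $\lambda=8r/n$, inequality (2.1) gives $P^nf\ge\frac1{16}e^{-128r^2/(\alpha n)}$ on $B(x,2r)$. Summing against the invariant measure $m$ yields
$$m(B(x,2r))\le16\,e^{128r^2/(\alpha n)}\,m(B(x,r)).$$

Take $n=\lfloor\theta r^2\rfloor$. Under (2), a small fixed $\theta$ ensures $P^nd_x(x)\le r/2$ for every $x$. On a finite chain, Theorem 2 shows that $\theta=c\alpha\varepsilon$ ensures it outside a set of $\pi$-measure at most $\varepsilon$.

The condition $n\ge32r$ excludes only bounded radii. For these, doubling follows because degrees are at most $1/\alpha$ and $m(y)\le m(x)/\alpha$ for $x\sim y$. ∎

## 6. The counterexample

We construct a thin, slanted, slowly widening horn in $\mathbb Z^2$. Two points are adjacent when their $\ell^\infty$ distance is $1$. We name the eight steps by compass directions, so $\mathsf E=(1,0)$ and $\mathsf{NE}=(1,1)$. The coordinate functions are $\xi_1,\xi_2$.

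### 6.1 A curvature criterion

Let $V\subset\mathbb Z^2$ be such that every $1$-Lipschitz function on the induced graph extends to one on $\mathbb Z^2$. Consider a generator
$$Lf(z)=\sum_eq_z(e)\big(f(z+e)-f(z)\big),$$
where $q_z(e)\ge0$, and $q_z(e)=0$ exactly when $z+e\notin V$. Following the characterization of curvature in [MW], call an edge $xy$ *good* if $Lf(y)\le Lf(x)$ for every $1$-Lipschitz $f$ with $f(y)-f(x)=1$. Replacing $f$ by $-f$ shows that orientation does not matter.

If all edges are good and $P=I+\tau L$ is lazy, where $\tau>0$, then $P$ does not increase Lipschitz constants. Indeed, $f=\int_0^1\lfloor f+s\rfloor\,ds$, so it suffices to treat integer-valued $1$-Lipschitz $f$. The bound $Pf(y)-Pf(x)\le1$ follows from goodness if $f(y)-f(x)=1$, and from laziness otherwise.

For a diagonal step $e=(e_1,e_2)$ put
$$\hat q_z(e)=q_z(e)+q_z(e_1,0)+q_z(0,e_2),\qquad Q_z(e)=\big(q_z(e),\hat q_z(e)\big).$$
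Pairs are compared componentwise.

**Lemma 6.1.**

(a) Let $y-x\in\{\mathsf E,\mathsf N\}$, and let $\xi$ be the coordinate that increases from $x$ to $y$. For a common neighbour $z$, one of the jumps $x\to z$, $y\to z$ is diagonal and the other is axial. Let $\operatorname{ex}(z)$ be the positive part of the diagonal rate minus the axial rate. The edge $xy$ is good if
$$L\xi(x)-L\xi(y)\ge\sum_z\operatorname{ex}(z).$$

(b) Let $y-x=(1,s)$ with $s=\pm1$, and put $e=(-1,s)$. The edge $xy$ is good if $L\xi_1(y)\le L\xi_1(x)$ and
$$Q_y(e)\le Q_x(e),\qquad Q_y(-e)\ge Q_x(-e).\tag{6.1}$$

*Proof.* Translate so that $x=(0,0)$, and let $f$ be $1$-Lipschitz with $f(x)=0$, $f(y)=1$.

(a) Put $g=f-\xi$, so $g(x)=g(y)=0$. Among the neighbours of $x$ or $y$, we have $g\ge0$ where $\xi\le0$, and $g\le0$ where $\xi\ge1$. At common neighbours, $|g|\le1$. Hence $Lg(x)-Lg(y)\ge-\sum_z\operatorname{ex}(z)$.

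(b) By reflection assume $y=(1,1)$. Extend $f$ to $\mathbb Z^2$ and put
$$a=f(1,0),\quad b=f(0,1),\quad a'=\max\{a,f(2,0)\}-1,\quad b'=\max\{b,f(0,2)\}-1.$$
Then $a,b\in[0,1]$, $a'\le a$ and $b'\ge b-1$. Define $\vartheta$ on the eight steps by this table.

| step | $\mathsf E$ | $\mathsf S$ | $\mathsf{SE}$ | $\mathsf N$ | $\mathsf W$ | $\mathsf{NW}$ | $\mathsf{NE}$ | $\mathsf{SW}$ |
|---|---|---|---|---|---|---|---|---|
| $\vartheta$ | $a$ | $a-1$ | $a'$ | $b$ | $b-1$ | $b'$ | $1$ | $-1$ |

The Lipschitz property gives $f(y+e')-f(y)\le\vartheta(e')\le f(x+e')-f(x)$ for every step $e'$. Thus $Lf(y)-Lf(x)\le\Theta(y)-\Theta(x)$, where
$$\begin{aligned}\Theta(z)=\sum_{e'}q_z(e')\vartheta(e')=L\xi_1(z)&+(a-1)\,\hat q_z(\mathsf{SE})+(a'-a)\,q_z(\mathsf{SE})\\&+b\,\hat q_z(\mathsf{NW})+(b'+1-b)\,q_z(\mathsf{NW}).\end{aligned}$$
By hypothesis, none of the five terms increases from $x$ to $y$. ∎

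### 6.2 Construction

Let $r_k=2^{2^k}$. For real $s$ define
$$\phi(s)=\eta_0\sum_{k\ge1}2^k\big(1-e^{-s/r_k}\big),\qquad\delta(s)=\phi(s)-\phi(s-1).$$
The function $\delta$ is positive, decreasing and convex. Splitting the sum at $r_k=s$ shows that $\phi(s)\le C\eta_0\log(1+s)$ for $s\ge1$. Concavity gives $\delta(i)\le\phi(i)/i$. We can therefore fix $\eta_0>0$ so small that $\delta(0)\le1$ and
$$\phi(i)\le10^{-3}\log(1+i),\qquad\delta(i)\le10^{-3}i^{-1/2}\qquad(i\ge1).\tag{6.2}$$
The $k$-th term alone gives
$$\delta(s)\ge c\,\frac{\log r_k}{r_k}\qquad(s\le4r_k).\tag{6.3}$$

With a large constant $M$ to be chosen last, put
$$\psi_j=\tfrac12\big(\phi(5j-1)+\phi(5j+3)\big),\qquad h(i,j)=2+\phi(i)-\psi_j,$$
$$v(i,j)=M-\tfrac12\big(\phi(i-1)+\phi(i)\big)+\tfrac12(\psi_j+\psi_{j+1}).$$
Note that $h(i,j)\ge2$ for $i\ge5j+3$.

**Vertices.** Set $b_0=15$ and $t_0=0$. For $j\ge1$, let $b_j$ be the least integer for which
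$$t_j:=\sum_{i=b_{j-1}+2}^{b_j}\big(1-\tfrac12\delta(i)\big)-\big(h(b_{j-1}+1,j)+2-t_{j-1}\big)\tag{6.4}$$
is nonnegative. By induction the subtracted quantity exceeds $3$, so $t_j\in[0,1)$ and $b_j\ge b_{j-1}+5$. Define
$$V=\{(i,j):\ j\ge0,\ 5j\le i\le b_j\},\qquad o=(0,0).$$

Each column $i\ge0$ is a nonempty interval, and its endpoints move by at most $1$ from one column to the next. Replacing $i$ by $i_+$ and then projecting vertically is therefore a $1$-Lipschitz retraction of $\mathbb Z^2$ onto $V$. So Lipschitz functions extend, and $d(o,(i,j))=i$.

The vertices in a row $j\ge1$ have the following types.

| type | columns | missing vertical and diagonal steps | $m$ |
|---|---|---|---|
| A | $5j,\dots,5j+3$ | $\mathsf{NW},\mathsf N,\mathsf{NE}$ | $1/2$ |
| B | $5j+4$ | $\mathsf{NW},\mathsf N$ | $1$ |
| C | $5j+5$ | $\mathsf{NW}$ | $1$ |
| O | $5j+6,\dots,b_{j-1}-1$ | none | $1$ |
| C′ | $b_{j-1}$ | $\mathsf{SE}$ | $1$ |
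| B′ | $b_{j-1}+1$ | $\mathsf{SE},\mathsf S$ | $1$ |
| A′ | $b_{j-1}+2,\dots,b_j$ | $\mathsf{SE},\mathsf S,\mathsf{SW}$ | $1/2$ |

All vertices in row $0$ have mass $\frac12$. Those with $i\ge6$ are given type A′.

**Conductances.** We assign a conductance to each edge, and let $q_z(e)$ be the conductance of $\{z,z+e\}$ divided by $m(z)$. Thus $L$ is reversible for $m$.

* The edge from $(i,j)$ to $(i,j+1)$ has conductance $v(i,j)$.
* Edges parallel to $\mathsf{SE}$ have conductance $1$.
* Edges parallel to $\mathsf{NE}$ have conductance $2$, except that the edge from $(b_j-1,j)$ to $(b_j,j+1)$ has conductance $2-t_j$.
* The edge from $(i,j)$ to $(i+1,j)$ has conductance $\gamma(i,j)$, determined by
$$L\xi_1(i,j)=\delta(i)\qquad\text{for all }(i,j)\ne o.\tag{6.5}$$

We check that (6.5) is solvable. In a row $j\ge1$, solve from left to right, and write $t=t_{j-1}$. At each A vertex, $\gamma$ increases by $1+\delta(i)/2$, starting from $0$. The subsequent values are as follows.

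| $i$ | $5j+3$ | $5j+4$ | $5j+5,\dots,b_{j-1}-1$ | $b_{j-1}$ | $b_{j-1}+1$ |
|---|---|---|---|---|---|
| $\gamma(i,j)-h(i,j)$ | $2$ | $1$ | $0$ | $1-t$ | $2-t$ |

At each A′ vertex, $\gamma$ decreases by $1-\delta(i)/2$, with an additional increase of $t_j$ at $i=b_j-1$. By (6.4) it reaches $0$ at $i=b_j$, as required.

In row $0$, solve from right to left. This gives $\gamma(i,0)\le14$. Reading each A′ segment from its right end shows that every horizontal edge has conductance at least $\frac12$. In particular, $L\xi_1(o)\ge1\ge\delta(0)$.

**Uniform bounds.** Let $n_i$ and $W_i$ be the cardinality and the mass of column $i$. Let $F_i$ be the total conductance between columns $i$ and $i+1$. Summing (6.5) against $m$ gives
$$F_i-F_{i-1}=\delta(i)W_i\qquad(i\ge1).\tag{6.6}$$
Every vertex of column $i$ has a neighbour in column $i-1$, so $W_i\le n_i\le2F_{i-1}$. Hence $F_i\le14e^{2\phi(i)}$, and (6.2) gives $n_i\le28\sqrt i$.

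For $i=b_{j-1}+1$, the column contains rows $j,\dots,\lfloor i/5\rfloor$, so $i-5j+1\le5n_i$. Therefore
$$\phi(i)-\psi_j\le\sum_{s=5j}^i\delta(s)\le2\cdot10^{-3}\,\frac{i-5j+1}{\sqrt i}\le1.$$
Since $\phi$ is increasing and $\psi_{j+1}-\psi_j$ is bounded, it follows that $\phi(i)-\psi_j=O(1)$ on all of $V$. So vertical conductances are $M+O(1)$, and all other conductances lie in $[\frac12,14]$. Here and below, $O(1)$ is uniform in $M$ and in the vertex.

### 6.3 Every edge is good when $M$ is large

Put $\epsilon_j=\psi_{j+1}-\psi_j$. Then
$$\epsilon_j=\tfrac12\sum_{s=5j}^{5j+4}\delta(s)+\tfrac12\sum_{s=5j+4}^{5j+8}\delta(s).$$
Both sums contain the index $5j+4$. Since $\delta$ is decreasing and convex,
$$\epsilon_j-\epsilon_{j+1}\ge\delta(i)-\delta(i+1)\ge0\qquad(i\ge5j+4).\tag{6.7}$$

**Horizontal edges.** The function $L\xi_1$ decreases from each column to the next. Vertical rates exceed all diagonal rates, so every $\operatorname{ex}(z)$ vanishes. Lemma 6.1(a) applies.

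**Vertical edges.** Let $y=x+\mathsf N$. If $x$ is lowest or $y$ is highest in the column, then $L\xi_2(x)-L\xi_2(y)\ge M-O(1)$. This exceeds $\sum_z\operatorname{ex}(z)\le16$.

Otherwise $x$ has type O or C′, and $y$ has type O or C. Their horizontal rates are at least $2$ and their diagonal rates are at most $2$, so every $\operatorname{ex}(z)$ vanishes. At an O vertex in row $j$ we have $L\xi_2=\frac12(\epsilon_{j-1}+\epsilon_j)$. At C′ the value is larger by $1+t$, and at C it is smaller by $1$. By (6.7), Lemma 6.1(a) applies again.

**Diagonal edges.** We must check (6.1). Let $q^*$ be the reference rates on all of $\mathbb Z^2$, with unit masses, axial conductances $h$ and $v$, and diagonal conductances $2$ and $1$ without exceptions. For a diagonal step $e$, the rate $q^*_z(e)$ does not depend on $z$, and
$$\hat q^*_{(i,j)}(e)=\text{const}(e)+\tfrac12e_1\,\delta(i)+\tfrac12e_2\,\epsilon_{j'},$$
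where $j'=j$ if $e_2=1$ and $j'=j-1$ if $e_2=-1$.

A diagonal edge of $V$ between columns $i,i+1$ and rows $j,j+1$ has $i\ge5j+4$. Applying (6.7) with $j$ and with $j-1$ shows that $Q^*$ satisfies (6.1) on this edge.

The differences $Q-Q^*$ can be read off from the construction. In the table, $\pm\mathbf M$ stands for $\pm M+O(1)$.

| type | $\mathsf{NW}$ | $\mathsf{SE}$ | $\mathsf{NE}$ | $\mathsf{SW}$ |
|---|---|---|---|---|
| A | $(-1,-\mathbf M)$ | $(1,\mathbf M)$ | $(-2,-\mathbf M)$ | $(2,\mathbf M)$ |
| B | $(-1,-\mathbf M)$ | $(0,1)$ | $(0,-\mathbf M)$ | $(0,2)$ |
| C | $(-1,0)$ | $(0,0)$ | $(0,0)$ | $(0,1)$ |
| O | $(0,0)$ | $(0,0)$ | $(0,0)$ | $(0,0)$ |
| C′ | $(0,0)$ | $(-1,-t)$ | $(0,1-t)$ | $(-t,-t)$ |
| B′ | $(0,1-t)$ | $(-1,-\mathbf M)$ | $(0,2-t)$ | $(0,-\mathbf M)$ |
| A′ | $(1,\mathbf M)$ | $(-1,-\mathbf M)$ | $(\ge0,\mathbf M)$ | $(-2,-\mathbf M)$ |

Along a diagonal traversed in direction $\mathsf{SE}$, the types A, B, C can occur only first, and the primed types only last. So the $\mathsf{SW}$ entries do not increase and the $\mathsf{NE}$ entries do not decrease. This gives (6.1).

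Along a diagonal traversed in direction $\mathsf{NE}$, the types occur in the order
$$\text{A}',\quad(\text{B}'\text{ or C}'),\quad\text O,\dots,\text O,\quad(\text{B or C}),\quad\text A,$$
with some possibly absent. The table shows that the $\mathsf{NW}$ entries do not increase and the $\mathsf{SE}$ entries do not decrease, apart from two comparisons of $-\mathbf M$ with $-\mathbf M$. In those two cases we verify (6.1) directly.

* From B to A, the vertex $y$ is first in its row, so $\hat q_y(\mathsf{NW})=0$.
* From A′ to B′, the vertex $x$ is last in its row, so $\hat q_x(\mathsf{SE})=0$.

Only two diagonal edges meet a vertex without a type. They have $x\in\{(4,0),(5,0)\}$ and $y=x+\mathsf{NE}$. For both,
$$q_x(\mathsf{SE})=q_y(\mathsf{NW})=0,\qquad\hat q_x(\mathsf{SE})=O(1),\qquad\hat q_y(\mathsf{SE})=2M+O(1).$$
For the first, $\hat q_y(\mathsf{NW})=0$. For the second, $\hat q_y(\mathsf{NW})=O(1)$ and $\hat q_x(\mathsf{NW})=2M+O(1)$. So (6.1) holds on these edges too.

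Fix $M$ large enough for all these comparisons, and so that every total jump rate is at most $4M$. Then $P=I+L/(8M)$ is an $\alpha$-chain with $\alpha=1/(16M)$.

### 6.4 Proof of Theorem 4

Let $r=r_k$ with $k$ large.

**(1)** The bounds on the conductances give $n_i\asymp W_i\asymp F_{i-1}$. By (6.6), $F_i\ge(1+c\,\delta(i))F_{i-1}$. So $F$ is increasing, and (6.3) gives $F_{3r/2}\ge r^cF_r$. Since
$$|B(o,r)|\le CrF_r,\qquad|B(o,2r)|\ge c\,rF_{3r/2},$$
the claim follows after decreasing $c$.

**(2)** Put $D_n=\mathbb E_o\,\xi_1(X_n)=\mathbb E_o\,d(o,X_n)$. We have $L\xi_1\ge\delta(\xi_1)$ everywhere, so Jensen's inequality gives
$$D_{n+1}\ge D_n+\delta(D_n)/(8M).$$
By (6.3), $D_n\ge r$ for some $n$ with $r\le n\le Cr^2/\log r$. At that time $D_n\ge c\sqrt{n\log n}$.

**(3)** For $0<\theta\le1$,
$$Le^{-\theta\xi_1}\le e^{-\theta\xi_1}\big(-\theta\,\delta(\xi_1)+C\theta^2\big).$$
Take $\theta=c_1(\log r)/r$ with $c_1>0$ a small constant. By (6.3), $e^{-\theta\xi_1}$ is then superharmonic on all columns up to $4r$.

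Let $H(z)$ be the probability that the chain started at $z$ reaches column $r$ before column $4r$. Let $x$ maximize $H$ on column $2r$. Then $H$ is positive and harmonic on $B(x,r/2)$. The maximum principle gives
$$H\le H(x)\,e^{-\theta(\xi_1-2r)}\qquad\text{on columns }2r,\dots,4r.$$
Every vertex has a neighbour in the next column. So some $y\in B(x,r/4)$ lies in column $2r+r/4$, and it satisfies $H(y)\le r^{-c_1/4}H(x)$. Thus the elliptic Harnack inequality fails.

A Cheng–Yau estimate would give $|\nabla H|\le CH/r$ on $B(x,r/4)$. Iterating it along a geodesic from $y$ to $x$ would bound $H(x)/H(y)$ independently of $r$. So that estimate fails as well. ∎
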